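\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Cr}{C_{\mathcal R}}
\newcommand{\Sr}{\mathcal S_{\mathcal R}}
\newcommand{\Wr}{\mathcal W^0_{\mathcal R}}
\newcommand{\QW}{\mathcal Q^W_\hbar}
\newcommand{\hatotimes}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}

\begin{document}

\title{Short proofs for the classical and quantised\\ resolvent algebras of the cylinder}
\author{Claude}
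\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Van Nuland and Stienstra (arXiv:2003.13492) constructed a classical and a quantum resolvent algebra for the phase space $T^*\T^n$. They proved that Weyl quantisation between the two is strict, apart from norm continuity at $\hbar>0$, and that both algebras are invariant under time evolution. We give short, self-contained proofs of these three theorems in their full generality. Both invariance theorems follow from the fact that integrating an exponential in time produces a resolvent, so that the Picard iterates and the Dyson series stay within the algebra. Rieffel's condition is obtained from Gelfand theory.
\end{abstract}

\section{Introduction}

A C$^*$-algebra of quantum observables should have a classical limit, and it should be preserved by the dynamics one wants to study. For linear phase spaces, these demands lead to the resolvent algebra of Buchholz and Grundling \cite{BG07,BG08} and to its commutative counterpart \cite{vN19}. In abelian lattice gauge theory the phase space is instead the cylinder $T^*\T^n=\T^n\times\R^n$. For this space, van Nuland and Stienstra \cite{vNS} introduced algebras $A_0\subseteq C_b(T^*\T^n)$ and $A_\hbar\subseteq B(L^2(\T^n))$. Their main result consists of three statements, valid for every $n$:
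\begin{enumerate}[label=T\arabic*:,ref=T\arabic*]
\item\label{T:classical} The algebra $A_0$ is invariant under the flow of $\frac12|p|^2+V(q)$, for every real $V\in C^1(\T^n)$ with Lipschitz gradient \cite[Theorem 15]{vNS}.
\item\label{T:strict} Weyl quantisation satisfies Rieffel's condition at $\hbar=0$, von Neumann's condition, Dirac's condition and completeness \cite[Theorem 22]{vNS}.
\item\label{T:quantum} The algebra $A_\hbar$ is invariant under the time evolution of $-\frac{\hbar^2}{2}\Delta+V$, for every real $V\in C(\T^n)$ \cite[Theorem 29]{vNS}.
\end{enumerate}
We prove all three from the definitions. No result of \cite{vNS} is assumed, and only textbook analysis is used.

\paragraph{The earlier proofs}
In \cite{vNS}, statement \ref{T:classical} is first proved for trigonometric potentials, by induction on the number of Fourier modes. An averaging estimate shows that the mode $k$ hardly affects the flow where $|k\cdot p|$ is large. The remaining region is treated separately, the pieces are glued by a partition of unity, and a further approximation gives general potentials. Van Nuland and van de Ven \cite{vNvdV} later adapted this strategy to systems of oscillators. The difficult part of \ref{T:strict} is Rieffel's condition, which is proved in \cite{vNS} by cutting $\Z^n$ into boxes and comparing the quantised function with a periodic operator on each box. For \ref{T:quantum}, each term of a Dyson series is related to an integral operator on a subtorus by a change of lattice basis.

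\paragraph{Resolvents as time integrals}
Our proofs of \ref{T:classical} and \ref{T:quantum} rest on the identity
\begin{equation}\label{eq:key}
\int_0^t e^{s(\lambda+i\xi\cdot p)}\,ds=\big(e^{t(\lambda+i\xi\cdot p)}-1\big)(\lambda+i\xi\cdot p)^{-1},\qquad \re\lambda>0,\quad \xi,p\in\R^n .
\end{equation}
Its last factor is a resolvent, and hence an observable. The closed span of the curves $t\mapsto e^{t(\lambda+i\xi\cdot p)}a$, with $a$ an observable, is therefore stable under integration in time, and the equations of motion can be solved by iteration inside this span. Since $\re\lambda>0$, the denominator never vanishes, and the resonant regions where $\xi\cdot p$ is small need no separate treatment.

Formula \eqref{eq:key} is a finite-time version of the Laplace transform by which resolvents are obtained from Weyl operators in \cite{BG07}. The reduction of \ref{T:quantum} to a Dyson series comes from \cite[Proposition 6.1]{BG08} and is also used in \cite{vNS}. Closure under time averaging plays a related role in Kanda's recent work \cite{Kanda} on extensions of the resolvent algebra of a linear phase space.

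\paragraph{Norms from characters}
For \ref{T:strict}, we check the conditions of von Neumann and Dirac first, by the same Taylor expansion as in \cite{vNS}. The limit superior of the operator norms is then a C$^*$-seminorm on a commutative algebra, so it can be estimated one character at a time. The ingredients of this argument are old. The seminorm is the one underlying asymptotic morphisms \cite{CH}, and the use of Gelfand theory to recover symbols of operators goes back at least to Cordes and Herman \cite{CoH}.

\medskip\noindent
Section \ref{sec:basic} recalls the classical algebra and identifies its generators. Statements \ref{T:classical}, \ref{T:strict} and \ref{T:quantum} are proved in sections \ref{sec:classical}, \ref{sec:quantisation} and \ref{sec:quantum}, respectively.

\section{Definitions and basic results}\label{sec:basic}

The case $n=0$ being trivial, we take $n\geq1$. We identify functions on $\T^n=\R^n/\Z^n$ with periodic functions on $\R^n$, and write $e_k(q):=e^{2\pi ik\cdot q}$ for $k\in\Z^n$ and $(g\otimes h)(q,p):=g(q)h(p)$. The group $\R^{2n}$ acts on $\T^n\times\R^n$ by translations. The algebras in this section are those of \cite{vNS}.

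\begin{defi}
For $(v,w)\in\R^{2n}$, consider the orbit space $(\T^n\times\R^n)/\{(v,w)\}^\perp$. The \emph{classical resolvent algebra} $A_0=\Cr(T^*\T^n)$ is the C$^*$-subalgebra of $C_b(\T^n\times\R^n)$ generated by the pullbacks of the continuous functions vanishing at infinity on these spaces. We let $\Wr$ be the C$^*$-subalgebra of $C_b(\R^n)$ generated by the functions
\[
p\mapsto e^{i\xi\cdot p}\quad\text{and}\quad p\mapsto(\lambda+i\xi\cdot p)^{-1},\qquad \xi\in\R^n,\quad\lambda\in\R\setminus\{0\}.
\]
\end{defi}

\noindent
By the Stone--Weierstrass theorem, any one of the functions $s\mapsto(\lambda+is)^{-1}$ generates the C$^*$-algebra $C_0(\R)$. Hence $\Wr$ contains $g(\xi\cdot p)$ for every $g\in C_0(\R)$, and in particular it contains the resolvents in \eqref{eq:key}. It also follows that, for each $\xi$, a single value of $\lambda$ suffices in the list of generators.

\begin{prop}\label{prop:tensor}
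The algebra $A_0$ equals $C(\T^n)\hatotimes\Wr$, the closed span of the functions $e_k\otimes h$ with $k\in\Z^n$ and $h\in\Wr$.
\end{prop}

\begin{proof}
The generators of $A_0$ belonging to $(0,0)$ are the constants. Those belonging to $(0,w)$ with $w\neq0$ are the functions $g(w\cdot p)$ with $g\in C_0(\R)$.

If $v\ne0$, every orbit meets $\T^n\times\{0\}$. The orbit space is then compact, and the generators are all continuous invariant functions. These are the functions $g(v\cdot q+w\cdot p)$, where $g\in C(\R)$ is invariant under translation by the nonzero subgroup $v\cdot\Z^n$ of $\R$. If this subgroup is dense, $g$ is constant. Otherwise it equals $c\Z$ for some $c>0$. In that case $v/c\in\Z^n$, and $g$ lies in the closed span of the functions $s\mapsto e^{2\pi ims/c}$, $m\in\Z$, which give the generators $e_{mv/c}(q)e^{2\pi im w\cdot p/c}$. Thus $A_0\subseteq C(\T^n)\hatotimes\Wr$.

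Conversely, we have seen that $A_0$ contains the resolvents. For $k\neq0$, the function $e_k(q)e^{i\xi\cdot p}$ is a generator belonging to $(2\pi k,\xi)$, and multiplying it by $e_{-k}(q)$ gives $e^{i\xi\cdot p}$.
\end{proof}

\noindent
We next describe the functions that will be quantised.

\begin{defi}
Let $\B$ be the span of the functions $p\mapsto e^{i\xi\cdot p}g(Lp)$, where $\xi\in\R^n$, $m\geq0$, the map $L\colon\R^n\to\R^m$ is linear, and $g$ is a Schwartz function on $\R^m$ (a constant if $m=0$). Let $\Sr$ be the span of the functions $e_k\otimes h$ with $k\in\Z^n$ and $h\in\B$.
\end{defi}

\noindent
In \cite{vNS}, $L$ is required to be the orthogonal projection $P_U$ onto a subspace $U$, and $\xi$ is taken in $U^\perp$. This gives the same space. Indeed, $e^{i\xi\cdot p}g(Lp)$ restricts to a Schwartz function $\tilde g$ on $U:=(\ker L)^\perp$, and it equals $e^{i(\xi-P_U\xi)\cdot p}\tilde g(P_Up)$.

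\begin{lem}\label{lem:dense}
The space $\B$ is a dense unital $^*$-subalgebra of $\Wr$, stable under translations and partial derivatives. Consequently, $\Sr$ is a dense unital $^*$-subalgebra of $A_0$, stable under the Poisson bracket
\[
\{f_1,f_2\}:=\nabla_pf_1\cdot\nabla_qf_2-\nabla_qf_1\cdot\nabla_pf_2 .
\]
\end{lem}

\begin{proof}
Stability under conjugation, translations and derivatives is inherited from the Schwartz spaces. For a product of two spanning functions, take $\xi=\xi_1+\xi_2$, $L=(L_1,L_2)$ and $g=g_1\otimes g_2$. The functions $g_1\otimes\dots\otimes g_m$ with $g_j\in C_0(\R)$ span a dense subspace of $C_0(\R^m)$, so $\B\subseteq\Wr$. Schwartz functions are dense in $C_0(\R)$, so the closure of $\B$ contains the generators of $\Wr$. The assertions about $\Sr$ now follow, using Proposition \ref{prop:tensor}.
\end{proof}

\section{Classical time evolution}\label{sec:classical}

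Let $V\in C^1(\T^n)$ be real-valued with Lipschitz gradient. By the Picard--Lindel\"of theorem, Hamilton's equations $\dot q=p$, $\dot p=-\nabla V(q)$ define a flow $(\Phi_V^t)_{t\in\R}$ on $\T^n\times\R^n$. We will carry out Picard's iteration inside an algebra of time-dependent observables.

Fix $T>0$, and let $\E_0\subseteq C_b([-T,T]\times\T^n\times\R^n)$ be the closed span of the functions
\begin{equation}\label{eq:E0}
(t,q,p)\mapsto e^{t(\lambda+i\xi\cdot p)}f(q,p),\qquad \re\lambda>0,\quad\xi\in\R^n,\quad f\in A_0 .
\end{equation}
Letting $\lambda\downarrow0$, we see that $\E_0$ also contains these functions for $\lambda=0$. We write
\[
(\J u)(t,q,p):=\int_0^tu(s,q,p)\,ds ,
\]
so that $\J$ is an operator of norm at most $T$.

\begin{lem}\label{lem:E0}
The space $\E_0$ is a unital C$^*$-algebra. If $u\in\E_0$, then $\J u\in\E_0$, and $u(t,\cdot,\cdot)\in A_0$ for each $t\in[-T,T]$.
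\end{lem}

\begin{proof}
The family \eqref{eq:E0} is closed under products and complex conjugation, and $1\in\E_0$. This proves the first claim. By linearity and continuity, it suffices to check the other two when $u$ belongs to this family. Then $u(t,\cdot,\cdot)\in A_0$ by Proposition \ref{prop:tensor}. Moreover, \eqref{eq:key} gives
\[
\J u=e^{t(\lambda+i\xi\cdot p)}\tilde f-\tilde f\in\E_0,\qquad\text{where }\tilde f:=(\lambda+i\xi\cdot p)^{-1}f\in A_0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:substitution}
Let $u$ and $v$ be $\R^n$-valued functions of $(t,q,p)$ with components in $\E_0$. Then $f(q+tp+u,\,p+v)\in\E_0$ for every $f\in A_0$.
\end{lem}

\begin{proof}
The substitution is a $^*$-homomorphism, so we need only consider the generators provided by Proposition \ref{prop:tensor}. The function $e_k(q)e^{i\xi\cdot p}$ is sent to
\[
e^{2\pi itk\cdot p}e_k(q)e^{i\xi\cdot p}\cdot\exp(2\pi ik\cdot u+i\xi\cdot v).
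\]
This is the product of a function \eqref{eq:E0} with $\lambda=0$ and the exponential of an element of $\E_0$, so it lies in $\E_0$. For the generator $r=(\lambda+i\xi\cdot p)^{-1}$, we are free to choose $\lambda>\|\xi\cdot v\|_\infty$. Since $\|r\|_\infty\le1/\lambda$, its image is the uniformly convergent series
\[
(\lambda+i\xi\cdot p+i\xi\cdot v)^{-1}=\sum_{j=0}^\infty(-i\xi\cdot v)^jr^{j+1}\in\E_0 .\qedhere
\]
\end{proof}

\begin{thrm}\label{thrm:classical}
For every real $V\in C^1(\T^n)$ with Lipschitz gradient and every $t\in\R$, we have $(\Phi_V^t)^*(A_0)=A_0$.
\end{thrm}

\begin{proof}
For $|t|\le T$, let $v(t,q,p)$ be the change of momentum after time $t$ along the trajectory starting at $(q,p)$. Then $\|v\|_\infty\le T\|\nabla V\|_\infty$, and Hamilton's equations say that
\[
\Phi^t_V(q,p)=(q+tp+\J v,\,p+v),\qquad v=-\J\big[\nabla V(q+tp+\J v)\big].
\]
Define the Picard iterates
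\[
v_0:=0,\qquad v_{m+1}:=-\J\big[\nabla V(q+tp+\J v_m)\big].
\]
The components of $\nabla V$ lie in $C(\T^n)\subseteq A_0$. Hence those of every $v_m$ lie in $\E_0$, by Lemmas \ref{lem:E0} and \ref{lem:substitution}. If $c$ is a Lipschitz constant of $\nabla V$, induction on $m$ gives
\[
|v(t,q,p)-v_m(t,q,p)|\le\|v\|_\infty\frac{c^mt^{2m}}{(2m)!},
\]
because each step contributes a factor $c$ and two integrations. Thus $v_m\to v$ uniformly, and the components of $v$ and $\J v$ lie in $\E_0$.

For $f\in A_0$, Lemma \ref{lem:substitution} now shows that $(t,q,p)\mapsto f(\Phi_V^t(q,p))$ belongs to $\E_0$. By Lemma \ref{lem:E0}, we get $f\circ\Phi_V^t\in A_0$ for $|t|\le T$. As $T$ is arbitrary, $(\Phi^t_V)^*(A_0)\subseteq A_0$ for all $t$, and applying this to $-t$ gives equality.
\end{proof}

\section{Quantisation of the resolvent algebra}\label{sec:quantisation}

\subsection{The quantisation map}

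We write $\psi_l$ for $e_l$ regarded as a vector in $L^2(\T^n)$, and $M(g)$ for the operator of multiplication by $g\in C(\T^n)$. For $\hbar>0$ and $f\in\Sr$, the Weyl quantisation of $f$ is defined in \cite{vNS}, on trigonometric polynomials $\psi$, by
\[
(\QW(f)\psi)(q):=\lim_{\delta\downarrow0}\,(2\pi\hbar)^{-n}\int_{\R^n}\int_{\R^n}f(q+\tfrac12y,p)\,e^{-\delta|p|^2/2}e^{-iy\cdot p/\hbar}\,\psi(q+y)\,dp\,dy .
\]
Take $f=e_k\otimes h$ and $\psi=\psi_l$. The function $h_\delta(p):=h(p)e^{-\delta|p|^2/2}$ is Schwartz, so by Fourier inversion the expression under the limit equals $h_\delta(\pi\hbar(k+2l))\psi_{k+l}(q)$. The limit therefore exists, and we recover the formula of \cite{vNS},
\begin{equation}\label{eq:formula}
\QW(e_k\otimes h)\psi_l=h(\pi\hbar(k+2l))\,\psi_{k+l}.
\end{equation}
This operator is a weighted shift, so
\begin{equation}\label{eq:bound}
\|\QW(e_k\otimes h)\|\le\|h\|_\infty .
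\end{equation}
Thus each $\QW(f)$ extends to $L^2(\T^n)$, with norm bounded uniformly in $\hbar$.

\begin{defi}
For $\hbar>0$, the \emph{quantum resolvent algebra} $A_\hbar$ is the C$^*$-algebra generated by $\QW(\Sr)$. We let $\mathcal Q^W_0$ be the inclusion of $\Sr$ into $A_0$.
\end{defi}

\begin{lem}\label{lem:product}
The map $\QW$ is linear and $^*$-preserving, and its image is a $^*$-algebra. For $f_1,f_2\in\Sr$ we have, in operator norm as $\hbar\to0$,
\begin{equation}\label{eq:expansion}
\QW(f_1)\QW(f_2)=\QW(f_1f_2)-\tfrac{i\hbar}{2}\QW(\{f_1,f_2\})+O(\hbar^2).
\end{equation}
\end{lem}

\begin{proof}
Linearity is clear. The matrix of $\QW(e_k\otimes h)$ has $(a,b)$-entry $\delta_{a-b,k}\,h(\pi\hbar(a+b))$, so the adjoint is $\QW(e_{-k}\otimes\bar h)$. For the remaining claims we may take $f_1=e_k\otimes g$ and $f_2=e_l\otimes h$. Applying \eqref{eq:formula} twice gives
\[
\QW(f_1)\QW(f_2)=\QW\big(e_{k+l}\otimes g(\cdot+\pi\hbar l)\,h(\cdot-\pi\hbar k)\big),
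\]
which lies in $\QW(\Sr)$ by Lemma \ref{lem:dense}. All derivatives of $g$ and $h$ are bounded, so Taylor's theorem yields, uniformly on $\R^n$,
\[
g(\cdot+\pi\hbar l)\,h(\cdot-\pi\hbar k)=gh+\pi\hbar\,(h\,l\cdot\nabla g-g\,k\cdot\nabla h)+O(\hbar^2).
\]
Since $\{f_1,f_2\}=2\pi i\,e_{k+l}\otimes(h\,l\cdot\nabla g-g\,k\cdot\nabla h)$, we obtain \eqref{eq:expansion} by applying \eqref{eq:bound} to the remainder.
\end{proof}

\subsection{Proof of strictness}

We use Gelfand's theorem in the following form: every element $a$ of a commutative unital C$^*$-algebra satisfies $\|a\|=|\chi(a)|$ for some contractive unital $^*$-homomorphism $\chi$ into $\C$.

\begin{prop}[Rieffel's condition]\label{prop:Rieffel}
Every $f\in\Sr$ satisfies $\lim_{\hbar\to0}\|\QW(f)\|=\|f\|_\infty$.
\end{prop}

\begin{proof}
\emph{Upper bound.} Put $N(f):=\limsup_{\hbar\to0}\|\QW(f)\|$. This is a finite seminorm on $\Sr$ with $N(1)=1$, and Lemma \ref{lem:product} gives $N(f_1f_2)\le N(f_1)N(f_2)$ and $N(\bar ff)=N(f)^2$. Dividing $\Sr$ by the null space of $N$ and completing, we obtain a commutative unital C$^*$-algebra. Given $f=\sum_ke_k\otimes h_k\in\Sr$, there is therefore a unital $^*$-homomorphism $\chi\colon\Sr\to\C$ with $|\chi|\le N$ and $|\chi(f)|=N(f)$.

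The map $k\mapsto\chi(e_k\otimes1)$ is a homomorphism from $\Z^n$ to the unit circle, so it equals $k\mapsto e_k(q)$ for some $q\in\T^n$. Hence $\chi(f)=\chi(1\otimes h)$, where $h:=\sum_ke_k(q)h_k=f(q,\cdot)$. By \eqref{eq:bound},
\[
N(f)=|\chi(1\otimes h)|\le N(1\otimes h)\le\|h\|_\infty\le\|f\|_\infty .
\]

\emph{Lower bound.} Fix $p\in\R^n$, and choose $l=l(\hbar)\in\Z^n$ such that $2\pi\hbar l\to p$ as $\hbar\to0$. For each $a\in\Z^n$, formula \eqref{eq:formula} gives
\[
M(e_l)^*\QW(f)M(e_l)\psi_a=\sum_kh_k\big(2\pi\hbar l+\pi\hbar(k+2a)\big)\psi_{k+a}\longrightarrow M(f(\cdot,p))\psi_a .
\]
By linearity, this convergence holds on the dense subspace of trigonometric polynomials. As $M(e_l)$ is unitary, it follows that
\[
\liminf_{\hbar\to0}\|\QW(f)\|\ge\|M(f(\cdot,p))\|=\|f(\cdot,p)\|_\infty .
\]
Taking the supremum over $p$ completes the proof.
\end{proof}

\begin{thrm}\label{thrm:strict}
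Let $I\subseteq[0,\infty)$ contain $0$ as an accumulation point. For all $f,g\in\Sr$ the following hold, with limits taken in $I\setminus\{0\}$.
\begin{enumerate}[label=(\arabic*)]
\item Rieffel's condition at $0$: the function $\hbar\mapsto\|\QW(f)\|$ on $I$ is continuous at $0$.
\item Von Neumann's condition: $\lim_{\hbar\to0}\|\QW(f)\QW(g)-\QW(fg)\|=0$.
\item Dirac's condition: $\lim_{\hbar\to0}\|(-i\hbar)^{-1}[\QW(f),\QW(g)]-\QW(\{f,g\})\|=0$.
\item Completeness: $\QW(\Sr)$ is dense in $A_\hbar$ for every $\hbar\in I$.
\end{enumerate}
\end{thrm}

\begin{proof}
Part (1) is Proposition \ref{prop:Rieffel}. Parts (2) and (3) follow from \eqref{eq:bound}, \eqref{eq:expansion} and the antisymmetry of the bracket. Part (4) holds for $\hbar=0$ by Lemma \ref{lem:dense}, and for $\hbar>0$ because $\QW(\Sr)$ is a $^*$-algebra.
\end{proof}

\noindent
These are the axioms of a strict quantisation \cite[Definition II.1.1.1]{Landsman}, except for continuity of the norm at $\hbar>0$, which is known to fail \cite[Remark 23]{vNS}.

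\section{Quantum time evolution}\label{sec:quantum}

Fix $\hbar>0$. We follow the method of section \ref{sec:classical}, with $p$ replaced by the momentum operator $P=-i\hbar\nabla$, for which $h(P)\psi_l=h(2\pi\hbar l)\psi_l$. Formula \eqref{eq:formula} reads
\[
\QW(e_k\otimes h)=M(e_k)\,h(P+\pi\hbar k).
\]
By Lemma \ref{lem:dense}, the algebra $A_\hbar$ is thus generated by the operators $M(e_k)$ and $h(P)$, with $k\in\Z^n$ and $h\in\Wr$.

Let $H_0:=\frac12|P|^2$ be the self-adjoint realisation of $-\frac{\hbar^2}2\Delta$, and put $\tau^0_t(a):=e^{itH_0/\hbar}ae^{-itH_0/\hbar}$. Evaluating on the vectors $\psi_l$, we find
\begin{equation}\label{eq:relations}
\begin{aligned}
\tau_t^0(M(e_k))&=e^{-2\pi^2i\hbar t|k|^2}\,e^{2\pi itk\cdot P}M(e_k),\\
M(e_k)\,e^{it\xi\cdot P}&=e^{-2\pi i\hbar t\,k\cdot\xi}\,e^{it\xi\cdot P}M(e_k).
\end{aligned}
\end{equation}
Since $\tau^0_t$ fixes each $h(P)$, the first relation shows that $\tau_t^0(A_\hbar)\subseteq A_\hbar$.

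Fix $T>0$, and let $\mathcal X$ be the Banach space of bounded, strongly continuous maps from $[-T,T]$ to $B(L^2(\T^n))$, with the supremum norm. Let $\E_\hbar\subseteq\mathcal X$ be the closed span of the maps
\begin{equation}\label{eq:Eh}
t\mapsto e^{t(\lambda+i\xi\cdot P)}a,\qquad\re\lambda>0,\quad\xi\in\R^n,\quad a\in A_\hbar .
\end{equation}
The elements of $\E_\hbar$ take values in $A_\hbar$. Setting $\xi=0$ and letting $\lambda\downarrow0$, we see that $\E_\hbar$ contains the constant maps into $A_\hbar$. For $V\in C(\T^n)$, define an operator $K_V$ on $\mathcal X$ by the strong integral
\[
(K_Vu)(t):=\frac1{i\hbar}\int_0^t\tau_s^0(M(V))\,u(s)\,ds .
\]
Estimating the iterated integrals gives
\begin{equation}\label{eq:Volterra}
\|K_V^m\|\le\frac{(T\|V\|_\infty/\hbar)^m}{m!}.
\end{equation}

\begin{lem}\label{lem:Eh}
For every $V\in C(\T^n)$, we have $K_V(\E_\hbar)\subseteq\E_\hbar$.
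\end{lem}

\begin{proof}
The map $(V,u)\mapsto K_Vu$ is bilinear and bounded, so we may assume that $V=e_k$ and that $u$ is of the form \eqref{eq:Eh}. By \eqref{eq:relations}, the integrand is then $e^{s(\mu+i\eta\cdot P)}M(e_k)a$, where
\[
\mu:=\lambda-2\pi i\hbar\,k\cdot(\xi+\pi k),\qquad\eta:=\xi+2\pi k .
\]
Since $\re\mu=\re\lambda>0$, we may apply \eqref{eq:key} on each eigenvector $\psi_l$ of $P$, which gives the same identity with $P$ in place of $p$. Hence
\[
(K_Vu)(t)=e^{t(\mu+i\eta\cdot P)}b-b,\qquad\text{where }b:=(i\hbar)^{-1}(\mu+i\eta\cdot P)^{-1}M(e_k)a\in A_\hbar ,
\]
and so $K_Vu\in\E_\hbar$.
\end{proof}

\begin{thrm}\label{thrm:quantum}
Let $V\in C(\T^n)$ be real-valued. Then $H:=H_0+M(V)$ is self-adjoint on $\dom H_0$, and
\[
e^{itH/\hbar}A_\hbar\,e^{-itH/\hbar}=A_\hbar\qquad\text{for every }t\in\R .
\]
\end{thrm}

\begin{proof}
The operator $H$ is self-adjoint because $M(V)$ is bounded and self-adjoint. Define $\Gamma\in\mathcal X$ by $\Gamma(t):=e^{itH_0/\hbar}e^{-itH/\hbar}$. For $\psi\in\dom H_0$ we have
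\[
\tfrac{d}{dt}\Gamma(t)\psi=(i\hbar)^{-1}\tau_t^0(M(V))\,\Gamma(t)\psi .
\]
Integrating, and using that $\dom H_0$ is dense, we get $\Gamma=\mathbf 1+K_V\Gamma$. By \eqref{eq:Volterra}, iteration of this equation yields the Dyson series $\Gamma=\sum_{m\ge0}K_V^m\mathbf 1$, convergent in $\mathcal X$. Lemma \ref{lem:Eh} now gives $\Gamma\in\E_\hbar$. As $T$ is arbitrary, $\Gamma(t)\in A_\hbar$ for all $t$. Therefore
\[
e^{itH/\hbar}a\,e^{-itH/\hbar}=\Gamma(t)^*\,\tau_t^0(a)\,\Gamma(t)\in A_\hbar
\]
for each $a\in A_\hbar$. Replacing $t$ by $-t$ gives the reverse inclusion.
\end{proof}

\end{document}
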